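# Counterexamples to the Tamari interval and operator conjectures for diagonal harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $m$-Tamari lattices were introduced because their intervals were conjectured to describe diagonal harmonics in three sets of variables. We show that the graded conjecture of Bergeron and Préville-Ratelle is false for every $m\ge1$ and all large $n$. For $m=1$, each of its two statistics separately has the wrong distribution. We also show that the conjectured dimension formulas are false for all $n\ge40$ once $m$ exceeds an absolute constant. Finally, we show that Haiman's operator theorem does not extend to four or more sets of variables, contrary to a conjecture of Bergeron.

## 1. Introduction

Let $R$ be the complex polynomial ring in $d$ sets of $n$ variables, with $\mathfrak S_n$ acting diagonally. Let $\Lambda=R^{\mathfrak S_n}$, and let $\mathfrak n\subset\Lambda$ be the ideal of invariants without constant term. Let $A$ be the space of alternating polynomials, $J=RA$ the ideal they generate, and $\varepsilon$ the sign character.

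For $d=3$, with sets of variables $\mathbf x,\mathbf y,\mathbf z$, the *higher trivariate harmonics* are
$$\mathcal H_n^{(m)}=\varepsilon^{m-1}\otimes J^{m-1}/\mathfrak nJ^{m-1}.$$
Let $\mathcal A_n^{(m)}$ be the alternating component. Since $J^{m-1}=RA^{m-1}$, antisymmetrization gives
$$\mathcal A_n^{(m)}=A^m/\mathfrak nA^m. \tag{1}$$

### The conjectures

**Dimensions.** Extending observations of Haiman [H1] for $m=1$, Bergeron and Préville-Ratelle [BP] conjectured that
$$\dim\mathcal A_n^{(m)}=T_n^{(m)}:=\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1},\qquad \dim\mathcal H_n^{(m)}=(m+1)^n(mn+1)^{n-2}. \tag{2}$$
Their Conjecture 2 refines this to a character formula.

**Grading.** Their Conjecture 1 is a trivariate shuffle conjecture. Its alternating component states that the trigraded Hilbert series satisfies
$$\mathcal A_n^{(m)}(q_1,q_2,1)=\sum_{P\le Q}q_1^{\operatorname{dist}(P,Q)}q_2^{\operatorname{dinv}(Q)}. \tag{3}$$
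The sum is over the intervals of the $m$-Tamari lattice of size $n$. Here $\operatorname{dist}(P,Q)$ is the length of a longest chain from $P$ to $Q$, and dinv is the usual diagonal inversion statistic.

**Generation.** For any $d$, let $\mathrm{DH}_{n,d}\subset R$ be the space of polynomials killed by $f(\partial)$ for all $f\in\mathfrak n$. Let $\mathcal P_{n,d}\subset\mathrm{DH}_{n,d}$ be generated from the Vandermonde determinant in the first set of variables by partial derivatives and the operators
$$E_{ab}^{(j)}=\sum_{i=1}^n x_i^{(a)}\bigl(\partial/\partial x_i^{(b)}\bigr)^j,\qquad j\ge1.$$
Bergeron conjectured that $\mathcal P_{n,d}=\mathrm{DH}_{n,d}$ for all $d$; see [Be, Bl].

### Previous results

For $d=2$, Haiman [H2] proved the analogues of (2) and the equality $\mathcal P_{n,2}=\mathrm{DH}_{n,2}$.

The right sides of (2) count $m$-Tamari intervals [Ch, BFP] and labelled intervals [BCP]. This connection is a main motivation for bijective work on Tamari intervals, including Fang's bijections with planar maps [F]. Recent work related to (3) includes [PL, CDG+].

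Ercan [E1] proved that $\mathcal P_{n,d}$ and $\mathrm{DH}_{n,d}$ agree in degrees up to $\lfloor(n+3)/2\rfloor$, for every $d$. In [E2] he disproved two geometric conjectures of Haiman for $d\ge3$: freeness of polygraphs, and normality of the principal isospectral Hilbert scheme.

### New results

**Theorem 1.** *Fix $m\ge1$.*

1. *The mean of $\operatorname{dist}(P,Q)$ over the intervals of size $n$ is $O(n^{5/4})$.*
2. *If $m=1$, the mean of $\operatorname{dinv}(Q)$ over these intervals is also $O(n^{5/4})$.*
3. *The components of $\mathcal A_n^{(m)}$ of $\mathbf x$-degree at most $r$ make up a fraction $O((r+1)n^{-4/3})$ of its dimension.*

*Consequently (3) is false for all sufficiently large $n$, already at $q_2=1$. For $m=1$ it is also false at $q_1=1$.*

The consequence follows from Markov's inequality with $r=n^{1.3}$. In fact, in each of these specializations the normalized coefficient distributions of the two sides have total variation distance tending to $1$. Thus, for the classical Tamari lattice, replacing just one of the two statistics cannot repair (3).

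**Theorem 2.** *For all $n\ge40$ and $m\ge1$,*
$$\dim\mathcal A_n^{(m)}\ge\binom{m+2n}{2n}.$$
*There is an absolute constant $m_0$ such that both dimensions strictly exceed the values in (2) whenever $m\ge m_0$ and $n\ge40$. Moreover, as $m\to\infty$,*
$$\liminf_{n\to\infty}\bigl(\dim\mathcal A_n^{(m)}\bigr)^{1/n}\ge m^{3-o(1)}.$$

For comparison, the growth constant of $T_n^{(m)}$ is asymptotic to $em^2$.

**Theorem 3.** *There is an $n_0$ such that $\mathcal P_{n,d}\ne\mathrm{DH}_{n,d}$ for all $n\ge n_0$ and all $d\ge4$. More precisely, put $k=\lfloor n/3\rfloor$ and $G=\mathfrak S_k\times\mathfrak S_k\times\mathfrak S_{n-2k}$. For large $n$,*
$$\dim\mathcal P_{n,4}^{\,G}\le e^{9.54k}\qquad\text{and}\qquad \dim\mathrm{DH}_{n,4}^{\,G}\ge e^{9.58k}.$$

I am not aware of earlier proofs of these theorems. They do not settle the ungraded formulas (2) for small $m$, including Haiman's case $m=1$, or the generation conjecture for $d=3$.

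## 2. The degrees of alternants

We first prove Theorem 1(3).

In a monomial occurring in an alternant, the exponent vectors in $\mathbb N^3$ attached to the $n$ indices are distinct. Put $L=\lfloor(n/2)^{1/3}\rfloor$. At most $L^3\le n/2$ vectors have coordinate sum below $L$. So every monomial of an alternant has degree at least
$$\mu=nL/2\asymp n^{4/3}.$$
By (1), $\mathcal A_n^{(m)}$ vanishes in total degrees below $\mu$.

Choose an element uniformly from a trihomogeneous basis of $\mathcal A_n^{(m)}$, and let $(a,b,c)$ be its degree. Then $a+b\ge\mu/2$ or $a+c\ge\mu/2$.

The group $GL_2$ acting on $\mathbf x,\mathbf y$ acts on $\mathcal A_n^{(m)}$. Hence, conditionally on $a+b=s$, the law of $a$ is a mixture of uniform laws on intervals $\{j,\dots,s-j\}$. If $r+1\le(s+1)/2$, each such law gives the event $a\le r$ probability at most $(r+1)/(s+1)$. The same holds with $c$ in place of $b$. For $r+1\le\mu/4$ we obtain
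$$\Pr(a\le r)\le 4(r+1)/\mu .$$
For larger $r$ this inequality is trivial. ∎

## 3. The Tamari statistics have order at most $n^{5/4}$

In this section $x$ and $z$ denote generating function variables. Put
$$z_c=(m+1)^{-2},\qquad t_c=z_c(1-z_c)^{m^2+2m}.$$
Stirling's formula gives
$$T_n^{(m)}\asymp t_c^{-n}n^{-5/2}. \tag{4}$$
We use the kernel method (see [BJ]) and the following standard fact.

**Lemma 4.** *Let $f=\sum f_nt^n$ be an algebraic series with nonnegative coefficients, convergent on $[0,t_c)$. If $f(t)=O((t_c-t)^{-a})$ as $t\uparrow t_c$, where $a>0$, then $f_n=O(t_c^{-n}n^{a-1})$.*

*Proof.* We have $|f(t)|\le f(|t|)$. So at each of the finitely many singularities on $|t|=t_c$, the Puiseux expansion of $f$ starts with an exponent at least $-a$. Apply the transfer theorem [FS, Ch. VI]. ∎

### 3.1. The functional equation

We recall the decomposition of [BFP, §2]. The elements of the lattice of size $n$ are the Dyck paths with $mn$ up steps that occur in consecutive blocks of $m$. A *contact* is a vertex on the horizontal axis. If $P\le Q$, every contact of $Q$ is a contact of $P$.

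Contract the first $m$ up steps of $P$ and their matching down steps. This gives a path $P'$ of size $n-1$, with marked contacts $a_1\le\dots\le a_m$, and these data determine $P$. If $Q$ gives $(Q';b_1,\dots,b_m)$, then
$$P\le Q\iff P'\le Q'\ \text{ and }\ a_i\le b_i\text{ for all }i.$$

Let $c_i$ be the number of contacts of $P'$ in $(a_i,b_i]$. Define
$$\delta(P,Q)=\delta(P',Q')+c_1+\dots+c_m,$$
with $\delta=0$ in size zero. Each step of a chain from $P$ to $Q$ either increases the contracted path or moves a marked point to a later contact of $P'$. By induction,
$$\operatorname{dist}(P,Q)\le\delta(P,Q)\le mn^2.$$
Induction also shows that $\delta$ is additive under concatenation of intervals.

A *$j$-pointed interval* is an interval with contacts $a_1\le\dots\le a_j$ of its lower path and $b_1\le\dots\le b_j$ of its upper path, such that $a_i\le b_i$. Define $c_i$ for it as above. Its *active* contacts are the contacts of the lower path weakly to the right of $a_j$, or all of them if $j=0$.

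Let $S_j(x)$ count these objects, with $t$ marking size, $x$ marking active contacts, and $q$ marking $\delta+c_1+\dots+c_j$. Put $F=S_0$ and
$$\Delta S(x)=\frac{S(x)-S(1)}{x-1}.$$

Cutting a $(j+1)$-pointed interval at $b_{j+1}$ leaves a $j$-pointed interval and an unpointed one. If the first has $i$ active contacts, the choices of $a_{j+1}$ contribute $1+qx+\dots+(qx)^{i-1}$. Hence
$$S_{j+1}(x)=F(x)\,(\Delta S_j)(qx),\qquad F=x+xtS_m. \tag{5}$$
This is a known $q$-deformation of the equation in [BFP]; compare [BCP, §6.4].

At $q=1$, the solution is given in [BFP, §3]:
$$t=z(1-z)^{m^2+2m},\qquad x=\frac{1+u}{(1+zu)^{m+1}},\qquad Y:=\frac{F}{x-1}=\frac{(1+u)(1+zu)}{u(1-z)^{m+2}}. \tag{6}$$

### 3.2. Proof of Theorem 1(1)

A dot denotes $\partial_q$ at $q=1$, and a prime denotes $\partial_x$. All undotted series are now taken at $q=1$. Put $s_j=S_j(1)$ and $D_j=\Delta S_{j-1}$. The coefficient $[t^n]\dot s_0$ is the sum of $\delta$ over the intervals of size $n$.

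**Step 1: a kernel identity.** Differentiating (5) in $q$ gives
$$\dot S_j=\dot FD_j+Y(\dot S_{j-1}-\dot s_{j-1})+xFD_j'.$$
Iterating, and using $\dot F=xt\dot S_m$, we get
$$K\dot F=xt\sum_{j=1}^mY^{m-j}\bigl(xFD_j'-Y\dot s_{j-1}\bigr),\qquad K=1-xt\Bigl(Y^m+\sum_{j=1}^mY^{m-j}D_j\Bigr). \tag{7}$$

Differentiating in $x$ instead gives $S_j'=F'D_j+YS_{j-1}'-YD_j$ and $F'=F/x+xtS_m'$. Therefore
$$KF'=F/x-Y(1-K-xtY^m).$$
Since $F=(x-1)Y$, this simplifies to
$$K\,(x-1)Y'=\frac Yx\,(tx^2Y^m-1).$$

At any point with $x\ne1$, $Y'\ne0$ and $tx^2Y^m=1$, we thus have $K=0$. There (7) becomes
$$\sum_{j=1}^mY^{m-j+1}\dot s_{j-1}=\Theta,\qquad \Theta:=xF\sum_{j=1}^mY^{m-j}D_j'. \tag{8}$$
By (6), the condition $tx^2Y^m=1$ is
$$z(1+u)^{m+2}=u^m(1+zu)^{m+2}. \tag{9}$$

We also have $S_0=Y(x-1)$ and $S_j=Y(S_{j-1}-s_{j-1})$. By induction, $S_j\in\mathbb Q[z,u,(1-z)^{-1},(1+zu)^{-1}]$. Setting $u=0$ gives $s_j\in\mathbb Q[z,(1-z)^{-1}]$. The same recursion now shows that
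$$\Theta\ \text{ is a polynomial in }\ z,\ (1-z)^{-1},\ x,\ (x-1)^{-1},\ Y,\ Y'. \tag{10}$$

**Step 2: $\dot s_0$ is algebraic.** For each $m$th root of unity $\omega$, equation (9) has a Puiseux solution $u=\omega z^{1/m}+\cdots$. These solutions can be substituted formally in the identities above, after clearing powers of $x-1$.

For each of them, $Y\sim u^{-1}$ and $Y'\sim-u^{-2}$. So (8) gives $m$ linear equations in $\dot s_0,\dots,\dot s_{m-1}$. The $m$ values of $Y$ are distinct and nonzero, so this Vandermonde system is invertible. Its entries and right sides are algebraic. Hence so is $\dot s_0$.

**Step 3: convergence.** From (6),
$$\partial_ux=\frac{mz(u_b-u)}{(1+zu)^{m+2}},\qquad \partial_uY=\frac{z-u^{-2}}{(1-z)^{m+2}},\qquad u_b:=\frac{1-(m+1)z}{mz}. \tag{11}$$
Fix $0<z<z_c$ and $0<u<u_b(z)$, and let $x>1$ be the corresponding value.

Both $x(z,u)$ and $u_b(z)$ decrease with $z$. So for $\tilde z\in[0,z]$, the equation $x(\tilde z,\tilde u)=x$ has a unique solution $\tilde u\in(0,u_b(\tilde z))$, and this solution is analytic in $\tilde z$. Also $dt/dz>0$ on $[0,z_c)$.

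Thus $F$, as a series in its first variable with $x$ fixed, continues analytically along $[0,t]$. By Pringsheim's theorem its radius of convergence exceeds $t$. Differentiation in $x$ or $q$ multiplies coefficients by at most a polynomial in $n$. So all series in Step 1 converge at this point, and the identities hold numerically.

**Step 4: the critical point.** Put $\eta=z_c-z$. Since $dt/dz$ has a simple zero at $z_c$, we have $t_c-t\asymp\eta^2$.

With $u=z^{-1/2}e^v$, equation (9) reads
$$\psi(v):=(m+2)\log\frac{\sqrt z+e^v}{1+\sqrt z\,e^v}-mv=0.$$
The function $\psi$ is odd, and
$$\frac{d\psi}{dv}=\frac{(m+2)(1-z)}{1+z+2\sqrt z\cosh v}-m,\qquad \frac{d\psi}{dv}(0)=\frac{2(1-(m+1)\sqrt z)}{1+\sqrt z}.$$
So $\psi(v)/v$ is analytic in $(\eta,v^2)$ near the origin. It vanishes there and has linear part $a\eta-bv^2$, with $a,b>0$.

It follows that (9) has a real solution
$$U=z^{-1/2}-c\sqrt\eta+O(\eta),\qquad c>0,$$
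analytic in $\sqrt\eta$. Since $u_b-z^{-1/2}=O(\eta)$, we have $U<u_b$ for small $\eta>0$.

By (11), both $\partial_ux$ and $\partial_uY$, evaluated at $U$, have simple zeros in $\sqrt\eta$. Their ratio $Y'$ is therefore analytic in $\sqrt\eta$ and nonzero. Furthermore, $Y$ tends to a constant $Y_c>0$, and
$$x\longrightarrow (m+2)\Bigl(1+\frac1{m+1}\Bigr)^{-(m+1)}>\frac{m+2}{e}>1 .$$
So (8) holds at $U$. By (10), $\Theta=\Theta_c+O(\sqrt\eta)$ for some constant $\Theta_c$.

Each $\dot s_j(t)$ is nonnegative and increasing. By (8), each is bounded as $t\uparrow t_c$. Subtracting (8) from its limit gives
$$\sum_{j=1}^mY_c^{m-j+1}\bigl(\dot s_{j-1}(t_c)-\dot s_{j-1}(t)\bigr)=O(\sqrt\eta)=O\bigl((t_c-t)^{1/4}\bigr).$$
Every summand is nonnegative, so each satisfies this bound. By convexity,
$$\frac{d\dot s_0}{dt}\le\frac{\dot s_0(t_c)-\dot s_0(t)}{t_c-t}=O\bigl((t_c-t)^{-3/4}\bigr).$$
Lemma 4 gives $[t^n]\dot s_0=O(t_c^{-n}n^{-5/4})$. Dividing by (4) proves the claim. ∎

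### 3.3. Proof of Theorem 1(2)

Now $m=q=1$; write $T_n=T_n^{(1)}$. The *level* of an up step is its starting height. Suppose that $Q$ has $n_h$ up steps at level $h$, and put $\kappa(Q)=\sum_h\binom{n_h}2$.

A diagonal inversion is a pair of up steps whose levels differ by at most one. Hence
$$\operatorname{dinv}(Q)\le\kappa(Q)+\sum_hn_hn_{h+1}\le3\kappa(Q)+n.$$
It suffices to bound the mean of $\kappa$.

In the equation $F=x+xtF\Delta F$, the upper path is decomposed as an up step, a path $Q_1$, a down step, and a path $Q_2$. The factor $\Delta F$ accounts for $Q_1$, and the factor $F$ for $Q_2$.

For $h\ge0$, let $G_h(x)$ count intervals with a marked up step of the upper path at level $h$. Put $G_{-1}=F$. Let $C(x)$ count intervals weighted by $\kappa$. Distinguishing the locations of the marked steps gives
$$G_h=xtF\Delta G_{h-1}+xtG_h\Delta F,$$
$$C=xtF\Delta C+xtC\Delta F+xt\sum_{h\ge0}G_h\Delta G_{h-1}.$$
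Since $1-xt\Delta F=x/F$, these equations become
$$G_h=tF^2\Delta G_{h-1},\qquad C=tF^2\Delta C+F^{-1}\sum_{h\ge0}G_h^2.$$

Let $X$ be the unique power series in $t$ with $X=1+tF(X)^2$. At $x=X$, the expression $tF^2\Delta S$ equals $S(X)-S(1)$. Also $G_h=O(t^{h+1})$. Therefore
$$G_h(X)=\sum_{j\ge h}G_j(1)\quad(h\ge-1),\qquad C(1)F(X)=\sum_{h\ge0}G_h(X)^2. \tag{12}$$

We next compute
$$M(t):=\sum_{h\ge0}G_h(X)=t(\partial_tF)(X).$$
By (6), $t=z(1-z)^3$ and $tF(1)=z-2z^2$. The case $h=-1$ of (12) gives
$$F(X)=\partial_t(tF(1))=(1-z)^{-2},\qquad\text{hence}\qquad X=(1-z)^{-1}.$$
The equation for $F$ is
$$txF^2-\bigl((1+z-2z^2)x-1\bigr)F+x^2-x=0.$$
Differentiate it twice in $x$ and set $x=X$. The coefficient of $F''$ vanishes, and $w=(1-z)F'(X)$ satisfies $w=1+zw^2$. So $w=(1-\sqrt{1-4z})/(2z)$.

The chain rule applied to $F(X)=(1-z)^{-2}$ now yields
$$M(t)=t\frac{dz}{dt}\,\frac{2-w}{(1-z)^3}=\frac{(1-4z)^{-1/2}-1}{2(1-z)^2}=O\bigl((t_c-t)^{-1/4}\bigr).$$
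By Lemma 4, $M_n:=[t^n]M=O(t_c^{-n}n^{-3/4})$. This agrees with Chapuy's theorem [C] that typical heights in Tamari intervals have order $n^{3/4}$.

Put $g_{h,i}=[t^i]G_h(X)$ for $h\ge0$. By (12), $0\le g_{h,i}\le iT_i$, and by definition $\sum_hg_{h,i}=M_i$. The series $F(X)$ has nonnegative coefficients and constant term $1$. So (12) and (4) give
$$[t^n]C(1)\le\sum_{i,h}g_{h,i}\,g_{h,n-i}\le2\sum_{1\le i\le n/2}M_i\,(n-i)T_{n-i}=O\bigl(t_c^{-n}n^{-5/4}\bigr).$$
Dividing by (4) completes the proof of Theorem 1. ∎

## 4. The dimension formulas

For fixed $n$, both expressions in (2) grow like $m^{2n-2}$. The exponent $2n-2$ is the dimension of the family of curvilinear schemes of length $n$ at the origin of $\mathbb C^3$. We use larger families of smoothable schemes.

The existence of such families is not new. See [BJJM] for the phenomenon, and [E2] for a punctual divisor at $n=96$. Ours come from Iarrobino's compressed algebras [I].

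### 4.1. From families of schemes to harmonics

Let $\mathcal O=\mathbb C[x,y,z]$ and $\mathfrak m=(x,y,z)$. Let $H_n$ be the closure, with its reduced structure, of the locus of $n$ distinct points in the Hilbert scheme of $\mathbb C^3$. The next lemma is an easy part of the blowup description of $H_n$ in [ES].

**Lemma 5.** *Let $W\subset H_n$ be an irreducible subvariety of dimension $e$ whose points are schemes supported at the origin. Then $\dim\mathcal A_n^{(m)}\ge\binom{m+e}{e}$.*

*Proof.* Let $L$ be the line bundle on $H_n$ with fibre $\bigwedge^n(\mathcal O/I)$ at the ideal $I$. Elements of $A=\bigwedge^n\mathcal O$ give sections of $L$. Elements of $\Lambda$ give functions, through the Hilbert–Chow map.

Over ordered tuples of distinct points, evaluation trivializes $L$. It identifies these sections and functions with the original polynomials. By density, every polynomial relation among them holds on $H_n$. We obtain a homomorphism of graded $\Lambda$-algebras
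$$\Lambda\oplus\bigoplus_{m\ge1}A^m\longrightarrow\bigoplus_{m\ge0}H^0(H_n,L^m).$$

The ideal $\mathfrak n$ vanishes on $W$. The sections coming from $A$ give the Plücker embedding of $W$ in the Grassmannian of $n$-dimensional quotients of $\mathcal O/\mathfrak m^n$. So $e+1$ of these sections are algebraically independent on $W$. Their monomials of degree $m$ are linearly independent in $A^m/\mathfrak nA^m$. ∎

### 4.2. Large Gorenstein families

Let $\mathcal O$ act on $\mathbb C[X,Y,Z]$ by differentiation, and let $V_r$ be the space of polynomials of degree at most $r$. We use three classical facts.

* For $F\ne0$, the algebra $\mathcal O/\operatorname{Ann}F$ is Gorenstein, is supported at the origin, and has length $\dim\mathcal OF$. Any polynomial with the same annihilator lies in $\mathcal OF$. This is Macaulay duality.
* For a general form of degree $s$, the maps from operators of order $i$ to forms of degree $s-i$ all have maximal rank; see [I].
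* Every Gorenstein subscheme of $\mathbb C^3$ of length $n$ lies in $H_n$. This follows from the Buchsbaum–Eisenbud structure theorem; see [CN, §2].

Consequently, an irreducible $N$-dimensional family of polynomials with $\dim\mathcal OF=n$ gives a variety $W$ as in Lemma 5, of dimension at least $N-n$.

**Lemma 6.** *There are such varieties with:*

1. *$n=j(j+1)(j+2)/3$ and $\dim W\ge j^2(j+1)$, for each $j\ge1$;*
2. *$\dim W\ge2n$, for each $n\ge40$.*

*Proof.* (1) Take a general $F\in V_{2j-1}$. Maximal rank for its leading form implies that $\mathfrak m^iF=V_{2j-1-i}$ for $i\ge j$. It also implies that $\mathcal O/\mathfrak m^j\to\mathcal OF/V_{j-1}$ is bijective. Thus
$$n=2\binom{j+2}3,\qquad N-n=\binom{2j+2}3-n=j^2(j+1).$$

(2) The case $n=40$ is (1) with $j=4$. Otherwise write $n=40+r$ and $s=7+r$, with $r\ge1$. For linear forms $\ell_1\ne0,\ell_2,\dots,\ell_r$ and $F_0\in V_7$, put
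$$F=F_0+[\tau^s]\exp(\tau\ell_1+\dots+\tau^r\ell_r).$$

The leading form of $F$ is $\ell_1^s/s!$. For $2\le i\le r$, its component of degree $s-i+1\ge8$ is $\ell_1^{s-i}\ell_i/(s-i)!$ plus an expression in $\ell_1,\dots,\ell_{i-1}$. So $F$ determines the parameters up to finitely many choices. The family has dimension $120+3r=3n$. It remains to show that $\dim\mathcal OF=n$ for general $F_0$.

As a functional on $\mathcal O$, the second summand of $F$ extracts the coefficient of $\tau^s$ along a smooth parametrized curve. A formal change of coordinates straightens this curve and preserves $V_7=(\mathfrak m^8)^\perp$. We may therefore assume that $F=F_0+X^s/s!$.

For general $F_0$, the computation in (1) gives $\dim\mathcal OF_0=40$, $\operatorname{Ann}F_0\subset\mathfrak m^4$ and $\mathfrak m^4F_0=V_3$. Two further properties hold.

* The map $\mathfrak m^4/\mathfrak m^5\to V_3/V_2$ has a kernel, since these spaces have dimensions $15$ and $10$. So $\operatorname{Ann}F_0$ contains an element of order $4$. In general coordinates, $\operatorname{Ann}F_0+(y,z)=(x^4,y,z)$.
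* The quartic leading forms of elements of $\mathcal OF_0$ span only $10$ of the $15$ dimensions. Fourth powers span all quartics. So in general coordinates, $X^4\notin\mathcal OF_0$.

Put $B=(y,z)F=(y,z)F_0$. The first property gives $\dim B=36$ and $B\supset\mathfrak m^4F_0=V_3$. For $4\le i\le s$, we therefore have
$$x^iF\equiv X^{s-i}/(s-i)!\pmod B.$$
By the second property, the least $i$ with $x^iF\in B$ is $s-3$. The quotient $\mathcal OF/B$ is a cyclic $\mathbb C[x]$-module. Hence $\dim\mathcal OF=36+(s-3)=n$. ∎

### 4.3. Uniformity in $n$

The next argument is the usual semicontinuity argument for Weyl modules; compare [FL].

**Lemma 7.** *For fixed $m$, both $a_n=\dim\mathcal A_n^{(m)}$ and $h_n=\dim\mathcal H_n^{(m)}/n!$ are supermultiplicative in $n$.*

*Proof.* Work with $n+n'$ points, and let $M=J^{m-1}$. An equivariant graded complement to $\mathfrak nM$ generates $M$ over $\Lambda$. It therefore surjects equivariantly onto $M/\mathfrak n_\xi M$, for every maximal ideal $\mathfrak n_\xi$ of $\Lambda$.

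Let $\xi$ be the orbit of a tuple $\pi$ consisting of $n$ copies of $0$ and $n'$ copies of a point $p\ne0$. Its stabilizer is $\Gamma=\mathfrak S_n\times\mathfrak S_{n'}$. The module $M/\mathfrak n_\xi M$ is induced from its localization at $\pi$.

The completions satisfy $\widehat\Lambda_\xi=(\widehat R_\pi)^\Gamma$. So $\mathfrak n_\xi\widehat R_\pi$ is generated by the invariants of the two blocks that vanish at $\pi$.

Also $J\widehat R_\pi=J_nJ_{n'}\widehat R_\pi$, where $J_n$ and $J_{n'}$ are the alternant ideals of the two blocks. One inclusion holds because an alternant is alternating in each block. For the other, take a product of two block alternants. Multiply it by a $\Gamma$-invariant polynomial equal to $1$ at $\pi$ and to $0$ at the other points of the orbit, to arbitrarily high order. Then antisymmetrize, and use that ideals of $\widehat R_\pi$ are closed.

After translating the second block by $-p$ and twisting by $\varepsilon^{m-1}$, the localization is therefore $\mathcal H_n^{(m)}\boxtimes\mathcal H_{n'}^{(m)}$. So the representation induced from it is a quotient of $\mathcal H_{n+n'}^{(m)}$. Comparing dimensions and sign multiplicities proves the lemma. ∎

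*Proof of Theorem 2.* The first inequality follows from Lemmas 5 and 6(2). It shows that both formulas (2) are too small for each fixed $n\ge40$ and all large $m$.

Lemma 6(1) with $j=5$ gives $a_{70}\ge m^{150}/150!$, and clearly $h_{70}\ge a_{70}/70!$. Also $a_1=h_1=1$. For $n\ge2100$ we have $150\lfloor n/70\rfloor\ge(2+\frac1{14})n$. By Lemma 7, there is an absolute constant $c>0$ such that
$$\min(a_n,h_n)\ge\bigl(c\,m^{2+1/14}\bigr)^n\qquad(n\ge2100).$$
The values of $a_n$ and $h_n$ predicted by (2) are at most $(5em^2)^n$. So a single threshold for $m$ handles all $n\ge2100$. Enlarging it handles the finitely many remaining $n\ge40$.

Finally, Lemmas 5, 6(1) and 7 give $\liminf_n a_n^{1/n}\ge c_j\,m^{3j/(j+2)}$ for every $j$, with $c_j>0$ independent of $m$. ∎

## 5. The operator conjecture

Keep $k$ and $G$ as in Theorem 3. The pairing $\langle f,g\rangle=f(\partial)g(0)$ identifies $\mathrm{DH}_{n,d}$ with the dual of $R/\mathfrak nR$.

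### 5.1. A lower bound for harmonics

**Proposition 8.** *For fixed $d\ge3$,*
$$\log\dim\mathrm{DH}_{n,d}^{\,G}\ge\Bigl(2(d+1)\frac{\zeta(d+1)}{\zeta(d)}-o(1)\Bigr)k.$$

*Proof.* Let $Z_j(q)$ be the Hilbert series of the $\mathfrak S_j$-invariants in $d$ sets of $j$ variables. It counts multisets of at most $j$ nonzero vectors of $\mathbb N^d$, by total degree. Coefficientwise,
$$Z_j(q)\le Z(q):=\prod_{\alpha\in\mathbb N^d\setminus0}(1-q^{|\alpha|})^{-1}.$$

Let $B(q)$ be the Hilbert series of $B=(R/\mathfrak nR)^G=R^G/\mathfrak nR^G$. Lifts of a homogeneous basis of $B$ generate $R^G$ over $\Lambda$. So for $0<q<1$,
$$B(q)\ge\frac{Z_k(q)^2Z_{n-2k}(q)}{Z_n(q)}\ge\frac{Z_k(q)^3}{Z(q)}. \tag{13}$$

By Weyl's theorem, $R^G$ is generated by the polarized power sums of the three blocks. In $B$, each power sum of the third block is minus the sum of those of the first two. So $B$ is a quotient of the invariant ring of the first two blocks. Coefficientwise,
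$$B(q)\le Z(q)^2. \tag{14}$$

We now choose $q$ so that these two bounds nearly agree. Put $q=e^{-\beta}$. Give each finite multiset of nonzero vectors the probability $q^{D}/Z(q)$, where $D$ is its total degree. The multiplicities of the vectors are independent geometric variables, with means $(e^{\beta|\alpha|}-1)^{-1}$. Let $N$ be the number of parts.

There are $\binom{j+d-1}{d-1}$ vectors of degree $j$. Riemann sums therefore give, as $\beta\to0$,
$$\log Z\sim\zeta(d+1)\beta^{-d},\qquad \mathbb EN\sim\zeta(d)\beta^{-d},\qquad \mathbb ED\sim d\zeta(d+1)\beta^{-d-1}.$$
They also give $\operatorname{Var}N=O(\beta^{-d})$ and $\operatorname{Var}D=O(\beta^{-d-2})$.

Fix $\epsilon>0$, and define $\beta$ by $k=(\zeta(d)+\epsilon)\beta^{-d}$. By Chebyshev's inequality, $Z_k/Z=\Pr(N\le k)\to1$. So (13) gives
$$B(q)\ge(1-o(1))Z(q)^2.$$

Put $D_0=2(d\zeta(d+1)-\epsilon)\beta^{-d-1}$. By (14) and Chebyshev's inequality, the degrees below $D_0$ contribute only $o(Z(q)^2)$ to $B(q)$. Every other basis element contributes at most $e^{-\beta D_0}$. Hence
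$$\dim B\ge(1-o(1))Z(q)^2e^{\beta D_0}.$$
Take logarithms and let $\epsilon\to0$. ∎

### 5.2. An upper bound for the generated space

Let $H=\mathbb C[t_1,\dots,t_n]/(e_1,\dots,e_n)$ be the classical coinvariant algebra. In it, $t_i^n=0$.

For a curve $\gamma\in(t\mathbb C[t])^d$ and a linear form $\lambda$ on $H$, consider the functional on $R$ given by
$$f\longmapsto\lambda\bigl(f(\gamma(t_1),\dots,\gamma(t_n))\bigr). \tag{15}$$
Let $\mathcal C_{n,d}$ be the span of these functionals. The next lemma is a dual version of the commuting operator model in [E1].

**Lemma 9.** *We have $\mathcal P_{n,d}\subset\mathcal C_{n,d}$. Moreover, $\mathcal C_{n,d}$ is equivariantly dual to the image of the algebra map*
$$\phi:R\to H[a_{bj}:2\le b\le d,\ 1\le j<n],\qquad x_i^{(1)}\mapsto t_i,\quad x_i^{(b)}\mapsto\sum_ja_{bj}t_i^j.$$

*Proof.* The Vandermonde determinant has the form (15) with $\gamma=(t,0,\dots,0)$. A partial derivative is adjoint to multiplication by a variable, which only changes $\lambda$.

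The operator $E_{ab}^{(j)}$ is adjoint to $\sum_i(x_i^{(b)})^j\,\partial/\partial x_i^{(a)}$. Replace the coordinate $\gamma_a$ by $\gamma_a+\epsilon\gamma_b^{\,j}$. The resulting functional is polynomial in $\epsilon$, and its linear coefficient is the image of (15) under $E_{ab}^{(j)}$. This proves the inclusion.

The functional (15) depends polynomially on $\gamma$ modulo $t^n$. So the curves with $\gamma_1'(0)\ne0$ suffice to span $\mathcal C_{n,d}$. Reparametrizing a curve induces an automorphism of $H$. We may therefore assume that $\gamma_1=t$. The common kernel of these functionals is exactly $\ker\phi$. ∎

**Proposition 10.** *We have*
$$\log\dim\mathcal C_{n,4}^{\,G}\le\Bigl(\frac92+\frac{10}3\zeta(2)-2e^{-3/2}\Bigr)k+O(1).$$

*Proof.* By Lemma 9, this dimension equals $\dim\phi(R^G)$, and $\phi(R^G)\subset H^G[a_{bj}]$. Give $a_{bj}$ weight $j$. In every term of an element of $\phi(R)$, the weight is at most the $t$-degree.

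Write $(q)_r=\prod_{j=1}^r(1-q^j)$. The Hilbert series of $H^G$ is the $q$-multinomial coefficient
$$\frac{(q)_n}{(q)_k^2\,(q)_{n-2k}}.$$
It is palindromic, of degree $W=3k^2+O(k)$. Reflecting the $t$-degree turns the weight restriction into the condition that degree plus weight is at most $W$. For every $0<q<1$, it follows that
$$\dim\phi(R^G)\le q^{-W}\frac{(q)_n}{(q)_k^2\,(q)_{n-2k}\,(q)_{n-1}^3}\le q^{-W}(q)_{k+2}^{-3}\,(q)_\infty^{-2}.$$

Take $q=e^{-\nu/k}$ with $\nu=3/2$. The function $-\log(1-e^{-s})$ is decreasing and at least $e^{-s}$, and its integral over $(0,\infty)$ is $\zeta(2)$. Therefore
$$-\log(q)_\infty\le\frac k\nu\zeta(2),\qquad -\log(q)_{k+2}\le\frac k\nu\bigl(\zeta(2)-e^{-\nu}\bigr)+O(1).$$
Substituting these bounds proves the proposition. ∎

*Proof of Theorem 3.* For $d=4$, the constants in Propositions 10 and 8 are
$$\frac92+\frac{10}3\zeta(2)-2e^{-3/2}=9.5368\ldots,\qquad 10\,\frac{\zeta(5)}{\zeta(4)}=9.5805\ldots.$$
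This proves the two stated inequalities. It also gives, for all large $n$, a harmonic $g\in\mathrm{DH}_{n,4}\setminus\mathcal C_{n,4}$.

The polynomial $g$ remains harmonic in any number $d\ge4$ of sets of variables. Restricting a functional (15) to the first four sets gives a functional of the same form. So $g\notin\mathcal C_{n,d}$, and hence $g\notin\mathcal P_{n,d}$. ∎

## References

[Be] F. Bergeron, *New formulas and conjectures for the nabla operator*, arXiv:1105.5795.

[BP] F. Bergeron and L.-F. Préville-Ratelle, *Higher trivariate diagonal harmonics via generalized Tamari posets*, J. Comb. 3 (2012), 317–341.

[Bl] H. Blandin, *Generalized polarization modules (extended abstract)*, arXiv:1411.4197.

[BCP] M. Bousquet-Mélou, G. Chapuy and L.-F. Préville-Ratelle, *The representation of the symmetric group on m-Tamari intervals*, Adv. Math. 247 (2013), 309–342.

[BFP] M. Bousquet-Mélou, É. Fusy and L.-F. Préville-Ratelle, *The number of intervals in the m-Tamari lattices*, Electron. J. Combin. 18(2) (2011), P31.

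[BJ] M. Bousquet-Mélou and A. Jehanne, *Polynomial equations with one catalytic variable, algebraic series and map enumeration*, J. Combin. Theory Ser. B 96 (2006), 623–672.

[BJJM] J. Buczyński, T. Januszkiewicz, J. Jelisiejew and M. Michałek, *Constructions of k-regular maps using finite local schemes*, J. Eur. Math. Soc. 21 (2019).

[CN] G. Casnati and R. Notari, *On the Gorenstein locus of some punctual Hilbert schemes*, J. Pure Appl. Algebra 213 (2009).

[Ch] F. Chapoton, *Sur le nombre d'intervalles dans les treillis de Tamari*, Sém. Lothar. Combin. 55 (2006), B55f.

[C] G. Chapuy, *On the scaling of random Tamari intervals and Schnyder woods of random triangulations (with an asymptotic D-finite trick)*, preprint, 2024.

[CDG+] H. Chau, S. Daugherty, S. Grate, M. Haiman, J. C. Martínez Mori and A. Pun, *The stable Tamari lattice*, arXiv:2610.39257.

[ES] T. Ekedahl and R. Skjelnes, *Recovering the good component of the Hilbert scheme*, Ann. of Math. 179 (2014).

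[E1] E. Ercan, *Multivariate diagonal harmonics: character polynomials and proofs of two conjectures of Bergeron*, arXiv:2611.00629.

[E2] E. Ercan, *Counterexamples to Haiman's conjectures in every dimension greater than two*, arXiv:2611.41207.

[F] W. Fang, *Planar triangulations, bridgeless planar maps and Tamari intervals*, arXiv:1611.07922.

[FL] B. Feigin and S. Loktev, *Multi-dimensional Weyl modules and symmetric functions*, Comm. Math. Phys. 251 (2004).

[FS] P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.

[H1] M. Haiman, *Conjectures on the quotient ring by diagonal invariants*, J. Algebraic Combin. 3 (1994), 17–76.

[H2] M. Haiman, *Vanishing theorems and character formulas for the Hilbert scheme of points in the plane*, Invent. Math. 149 (2002), 371–407.

[I] A. Iarrobino, *Compressed algebras: Artin algebras having given socle degrees and maximal length*, Trans. Amer. Math. Soc. 285 (1984).

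[PL] V. Pons and L. Le Mogne, *Deficit and (q,t)-symmetry in triangular partitions*, arXiv:2604.00245.
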